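\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Capacity Boundary of the Gaussian Z-Interference Channel\\ near Its Sum-Rate Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian Z-interference channel with cross power gain $a<1$, in which a sender of power $P_1$ disturbs a second link of power $P_2$. The sum capacity of this channel is attained at a corner of the capacity region, and the slope at which the boundary leaves that corner has been an open problem. We first derive an upper bound on weighted sum rates. It rests on a decomposition of the interfering signal into components whose non-Gaussianity decays rapidly under added noise. We next use the bound to find the exact slope, for every $a$ and every $P_1$, whenever $P_2\le a(1+P_1)/10$, and more generally under an explicit scalar condition. When this inequality is strict, we also determine a whole arc of the capacity boundary. The arc is achieved by Costa's two-phase scheme with Gaussian codebooks and power control. Finally, for arbitrary powers, we determine the slope within a factor of $5/4$.
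\end{abstract}

\section{Introduction}

The Gaussian interference channel is the basic model for two links that share a medium. Carleial \cite{Car} found its capacity region under very strong interference. Han and Kobayashi \cite{HK} and Sato \cite{Sato81} extended the solution to strong interference. Under weak interference the region is known to within one bit \cite{ETW}. Its exact form is open even for the Z-channel, in which only one receiver is disturbed.

The two corners of the Z-channel region are understood. At the first, the interfering user sends at its own capacity and the other user treats the interference as noise. This point, often called the Costa--Sato corner, attains the sum capacity \cite{Sato78,Costa85,Sason}. At the second, the disturbed user sends at its interference-free capacity. That corner was conjectured by Costa and established by Polyanskiy and Wu \cite{PW}.

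Between the corners, the best known rates come from Costa's ``noiseberg'' scheme \cite{Costa11}. In its simplest form, both users transmit during part of the time, and the interfering user transmits alone at a higher power during the rest. The general scheme exhausts the Han--Kobayashi region with Gaussian inputs and power control \cite{CGNN}, and its critical points are studied in \cite{CNN}. On the converse side, the entropy power inequality gives the bounds in \cite{Sato78,Kramer,MK}. Sharper bounds appear in \cite{GN,GNN,GNZ}. To our knowledge, no converse has matched the slope of the inner bound at either corner.

Gaussian inputs cannot be assumed optimal here. Costa, Nair, Ng and Wang \cite{CNNW} proposed an extremal inequality that would have settled the capacity region. Liu \cite{Liu} disproved it. He also showed that non-Gaussian inputs can be better when powers are held constant, although the Gaussian optimizers with power control are locally stable. Local optimality is studied further in \cite{NZ}. For the two-sided channel, Wydaeghe \cite{Wyd} recently exhibited a case in which Gaussian Han--Kobayashi coding is suboptimal even with power control.

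In this paper, we prove a global converse that is tight near the Costa--Sato corner when the disturbed user is weak. It holds at every block length and restricts neither the cross gain nor the interfering power. It gives the exact slope at the corner and an arc of the capacity boundary. Outside this regime we determine the slope only within a factor of $5/4$, and we do not determine the whole capacity region.

The proof has two steps. The first selects an auxiliary variable that attains a convex envelope, a device familiar from broadcast channels \cite{Nair}. The curvature of the envelope bounds a maximal correlation, as in \cite{AGKN}. The second step shows that such a bound forces non-Gaussianity to decay quickly along the heat flow. Its first-order part is close to arguments of Fathi, Indrei and Ledoux \cite{FIL} and of Klartag and Ordentlich \cite{KO}. That part alone does not reach the optimal slope. We improve it by applying a Poincar\'e inequality twice, as is done in second-order concentration \cite{BCG}. Mixtures were used in a related way by Eldan, Lehec and Shenfeld \cite{ELS} to study the logarithmic Sobolev inequality.

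Section II describes the model, and Section III states the upper bound. Section IV gives the exact results, Section V treats arbitrary powers, and Section VI concludes. All proofs are in the appendices.

\section{Preliminaries}

Logarithms are natural, and $C(x)=\frac12\ln(1+x)$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or tensor. A scalar that is added to or compared with a matrix stands for that multiple of the identity. For a positive definite matrix $K$ we put $\cG(K)=\frac12\ln\det(2\pi eK)$. The non-Gaussianity of a random vector $W$ is
\[
\Delta(W)=\cG(\Cov W)-h(W)\ge0 .
\]

The channel is
\begin{equation}
Y_1=X_1+Z_1,\qquad Y_2=\sqrt a\,X_1+X_2+Z_2,\qquad 0<a<1,
\end{equation}
where $Z_1$ and $Z_2$ are standard Gaussian and independent across channel uses. The two messages are independent and uniform. Each codeword of user $i$ has energy at most $nP_i$, where $n$ is the block length.

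\begin{defi}
A pair $(R_1,R_2)$ is achievable if some sequence of codes with these rates has vanishing average error probability. The closure of the achievable pairs is the capacity region $\mathcal C(P_1,P_2)$.
\end{defi}

The Costa--Sato corner is the point
\[
(R_1^\circ,R_2^\circ)=\Big(C(P_1),\;C\Big(\frac{P_2}{1+aP_1}\Big)\Big).
\]

\begin{defi}
The critical weight $\beta^\circ$ is the supremum of the $\beta\ge0$ for which $(R_1^\circ,R_2^\circ)$ maximizes $R_1+\beta R_2$ over $\mathcal C(P_1,P_2)$. Thus the boundary leaves the corner with slope $dR_2/dR_1=-1/\beta^\circ$.
\end{defi}

We normalize the channel as follows. Put $N=1/a-1$, and let $(G_t)_{t\ge0}$ be a standard Brownian motion in $\mathbb R^n$, independent of all other variables. An \emph{input pair} consists of independent vectors $W,X\in\mathbb R^n$ with finite second moments and with $h(W)$ finite. For such a pair, set
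\begin{equation}
V=W+G_N,\qquad Y=V+X,\qquad F_\beta(W,X)=h(W)+\beta h(Y)-\beta h(V).
\end{equation}
Given a code, take $W=X_1^n+Z_1^n$ and $X=X_2^n/\sqrt a$. Then $(X,Y)$ has the law of $(X_2^n,Y_2^n)/\sqrt a$. Fano's inequality therefore gives, for any achievable pair,
\begin{equation}\label{fano}
R_1+\beta R_2\le\frac1nF_\beta(W,X)-\frac12\ln2\pi e+o(1),\qquad
\E|W|^2\le n(1+P_1),\qquad \E|X|^2\le\frac{nP_2}{a}.
\end{equation}

\section{An Upper Bound on Weighted Sum Rates}

In this section, we show that Gaussian inputs maximize $F_\beta$ for a range of weights and power prices. For $\theta>1$, define
\begin{equation}\label{defB}
B(\theta)=1+\frac{\theta^2-1}{4-\pi},\qquad \kappa=\frac{N}{\theta-1},\qquad A=\kappa+N=\theta\kappa .
\end{equation}

\begin{thm}\label{th1}
Let $\theta>1$, $\theta\le\beta\le B(\theta)$, $0<s\le A$ and $\alpha=s/\theta$. For every $n$ and every input pair in $\mathbb R^n$,
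\begin{equation}
F_\beta(W,X)-\frac{\E|W|^2}{2\alpha}-\frac{\beta\,\E|X|^2}{2s}\le n\sup_{k>0,\;l\ge0}\Lambda(k,l),
\end{equation}
where
\begin{equation}\label{defL}
\Lambda(k,l)=\frac12\ln(2\pi ek)+\beta\,C\Big(\frac{l}{k+N}\Big)-\frac{k}{2\alpha}-\frac{\beta l}{2s}.
\end{equation}
\end{thm}
The proof is given in Appendix \ref{appA}.

\begin{rem}
The function $\Lambda(k,l)$ is the value of the left side for scalar Gaussian variables with variances $k$ and $l$. The bound is therefore the best possible.
\end{rem}

The obstacle in the proof is that the codewords of user 1 may form well-separated clouds. Added noise then leaves $W$ far from Gaussian. The following property rules out such clouds.

\begin{defi}
A law with finite second moment is $\theta$-contracting if, when $W$ has this law and $V=W+G_N$,
\[
\theta\,\Var\E[f(W)\mid V]\le\Var f(W)\qquad\text{for every square-integrable }f.
\]
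\end{defi}

We write an arbitrary $W$ as a mixture of $\theta$-contracting laws. The cost of the mixing variable is covered by the price of power. We then show that $\Delta(W)\ge B(\theta)\Delta(V)$ within each component, in every dimension.

\section{The Capacity Boundary near the Sum-Rate Corner}

We now compare Theorem \ref{th1} with the two-phase scheme. During a fraction $\lambda$ of the time, the users have powers $p-1$ and $aQ$, and interference is treated as noise. During the remaining time, user 1 is alone and has power $p-1+d$. To specify the increment $d$, let
\begin{equation}
\Gamma(u)=\int_0^1\ln(1+tu)\,dt=\Big(1+\frac1u\Big)\ln(1+u)-1 .
\end{equation}
This function is concave and increases from $0$ to $\infty$. For $p\ge1$ and $Q>0$, let $d=d(p,Q)>0$ be the unique solution of
\begin{equation}\label{defd}
p\,\Gamma\Big(\frac dp\Big)=(p+N)\,\Gamma\Big(\frac{Q}{p+N}\Big),
\end{equation}
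and put
\begin{equation}\label{par}
\alpha=p+d,\qquad s=p+N+Q,\qquad \theta=\frac s\alpha,\qquad \beta(p,Q)=\theta\,\frac{d\,(p+N)}{Q\,p}.
\end{equation}

\begin{defi}
The pair $(p,Q)$ is admissible if $\theta>1$ and $\beta(p,Q)\le B(\theta)$.
\end{defi}

\begin{thm}\label{th2}
Let $(p,Q)$ be admissible and $0<\lambda\le1$, and let $P_1=p-1+(1-\lambda)d$ and $P_2=a\lambda Q$. Then the pair
\begin{equation}\label{rates}
R_1=\lambda C(p-1)+(1-\lambda)C(p-1+d),\qquad R_2=\lambda\,C\Big(\frac{Q}{p+N}\Big)
\end{equation}
belongs to $\mathcal C(P_1,P_2)$ and maximizes $R_1+\beta(p,Q)R_2$ over it. Moreover, whatever the cross gain, every pair with $Q\le p/10$ is admissible.
\end{thm}
The proof is given in Appendix \ref{appB}. The next theorem applies this result to a fixed channel.

\begin{thm}\label{th3}
Let $0<a<1$ and $P_1,P_2>0$. If $(1+P_1,P_2/a)$ is admissible, and in particular if $P_2\le a(1+P_1)/10$, then
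\begin{equation}
\beta^\circ=\beta(1+P_1,\,P_2/a).
\end{equation}
If $P_2<a(1+P_1)/10$, there is also a $\delta>0$ such that the upper boundary of $\mathcal C(P_1,P_2)$ over $C(P_1)-\delta\le R_1\le C(P_1)$ consists of points of the form (\ref{rates}).
\end{thm}
The proof is given in Appendix \ref{appC}.

\begin{rem}
Let $a=1/2$, $P_1=19$ and $P_2=1$. Then $d\approx2.0031$ and $\beta^\circ\approx1.0993$. Bounding $h(Y)$ by a Gaussian entropy and applying the entropy power inequality gives only $\beta^\circ\ge1+N/(1+P_1)=1.05$.
\end{rem}

\begin{rem}
The constant $1/10$ is a convenient uniform choice. For any given channel, admissibility can be tested by solving the single equation (\ref{defd}).
\end{rem}

\section{The Slope at Arbitrary Powers}

Without admissibility, the same decomposition still gives a bound in closed form.

\begin{thm}\label{th4}
For all $0<a<1$ and $P_1,P_2>0$,
\begin{equation}
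\beta_*\le\beta^\circ\le\beta(1+P_1,P_2/a)\le\tfrac54\,\beta_*,\qquad\text{where}\quad
\beta_*=\frac{1+aP_1}{a(1+P_1)}\cdot\frac{1+aP_1+P_2}{a+aP_1+P_2}.
\end{equation}
\end{thm}
The proof is given in Appendix \ref{appD}.

\begin{rem}
The first factor of $\beta_*$ is the value given by the entropy power inequality. We do not claim that $\beta_*$ improves on the bounds of \cite{GN,GNZ} at every parameter value.
\end{rem}

\section{Conclusion}

We determined the slope of the capacity region of the Gaussian Z-interference channel at its sum-rate corner, together with an adjoining arc of the boundary, when the disturbed user is weak. These results hold for every cross gain below one and every interfering power. In this regime no code improves on Gaussian codebooks with two-phase power control. For all other powers, the slope was determined within a factor of $5/4$. The method requires $\theta>1$. The exact slope at large $P_2$ and the rest of the boundary are not settled here.

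\appendices

\section{Proof of Theorem \ref{th1}}\label{appA}

The lemmas used here are proved in Appendix \ref{appE}. Take $U$ from Lemma \ref{decomp}, with $X$ independent of $(U,W)$. Define
\[
K_U=\Cov(W\mid U),\qquad \bar K=\E K_U,\qquad M=\Cov\E[W\mid U],\qquad L=\Cov X .
\]
Then $\Cov W=\bar K+M$. By Lemmas \ref{decomp} and \ref{contr}, $0\prec K_U\preceq\kappa$ almost surely. The expectation $\E\cG(K_U)$ is finite, since it lies between $h(W|U)$ and $\cG(\kappa I)$.

Let $L'$ be obtained from $L$ by replacing each eigenvalue $l$ with $\min\{l,\kappa\}$, and put
\[
\varphi(K)=\cG(K)-\beta\cG(K+N)+(\beta-\theta)\cG(K+N+L').
\]
For every $K\succeq0$, concavity of $\ln\det$ gives
\begin{equation}\label{trunc}
\cG(K+N+L)-\cG(K+N+L')\le\tfrac12\tr\big[(N+L')^{-1}(L-L')\big]=\frac{\tr(L-L')}{2A}\le\frac{\tr(L-L')}{2s}.
\end{equation}
We now split $\beta h(Y)$ into $\theta h(Y)$ and $(\beta-\theta)h(Y)$. This gives
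\begin{align}
F_\beta(W,X)&\stackrel{(a)}{\le}\theta\cG(\bar K+N+M+L)+(\beta-\theta)\big[I(U;V)+\E\cG(K_U+N+L)\big]\nonumber\\
&\qquad+I(U;W)-\beta I(U;V)+h(W|U)-\beta h(V|U)\nonumber\\
&\stackrel{(b)}{\le}\theta\cG(\bar K+N+M+L)+\E\big[\cG(K_U)-\beta\cG(K_U+N)+(\beta-\theta)\cG(K_U+N+L)\big]\nonumber\\
&\stackrel{(c)}{\le}\theta\cG(\bar K+N+M+L)+\varphi(\bar K)+(\beta-\theta)\frac{\tr(L-L')}{2s}.\label{chain}
\end{align}
Step $(a)$ uses the Gaussian maximum entropy bound for $Y$ and for $Y$ given $U$, together with $I(U;Y)\le I(U;V)$. Step $(b)$ uses $I(U;W)\le\theta I(U;V)$, and it applies Lemma \ref{decay}(i) to each conditional law, recalling that $\beta\le B(\theta)$. Step $(c)$ uses (\ref{trunc}), Lemma \ref{conc} and Jensen's inequality.

Let $k_1,\dots,k_n$ be the eigenvalues of $\bar K$, and define
\[
\chi(v)=\max_{l\ge0}\Big[\frac12\ln2\pi e(v+l)-\frac{l}{2s}\Big].
\]
Hadamard's inequality in an eigenbasis of $\bar K$ shows that, for every $S\succeq0$,
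\[
\cG(\bar K+N+S)\le\sum_i\chi(k_i+N)+\frac{\tr S}{2s}.
\]
Apply this in (\ref{chain}) with $S=M+L$, and with $S=L'$ inside $\varphi(\bar K)$. Since $\theta/s=1/\alpha$, we obtain
\begin{align*}
F_\beta(W,X)&\le\sum_i\Big[\frac12\ln2\pi ek_i-\frac\beta2\ln2\pi e(k_i+N)+\beta\chi(k_i+N)\Big]+\frac{\tr M}{2\alpha}+\frac{\beta\tr L}{2s}\\
&=\sum_i\max_{l\ge0}\Lambda(k_i,l)+\frac{\tr(\bar K+M)}{2\alpha}+\frac{\beta\tr L}{2s}.
\end{align*}
The theorem follows because $\tr(\bar K+M)\le\E|W|^2$ and $\tr L\le\E|X|^2$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th2}}\label{appB}

Write $q=p+N$, $\beta=\beta(p,Q)$ and $\psi(x)=x-1-\ln x$. We first solve the scalar problem. Admissibility is not needed for this step.

\begin{lem}\label{scalar}
Let $p\ge1$ and $Q>0$, and define the parameters by (\ref{par}). Then $d\ge Q$ and $\beta>\theta$. The function $\Lambda$ in (\ref{defL}) has maximum $\frac12\ln2\pi\alpha$, attained at both $(p,Q)$ and $(\alpha,0)$.
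\end{lem}
\begin{IEEEproof}
The ratio $\Gamma(u)/u$ is decreasing, so $q\Gamma(Q/q)\ge p\Gamma(Q/p)$. Hence $d\ge Q$, which gives $\beta>\theta$ and $\alpha+N\ge s$.

We have $\psi(p/\alpha)=(d/\alpha)\Gamma(d/p)$ and $\psi(q/s)=(Q/s)\Gamma(Q/q)$. Equations (\ref{defd}) and (\ref{par}) therefore yield
\begin{equation}\label{tangent}
\psi(p/\alpha)=\beta\psi(q/s),\qquad \frac1p-\frac1\alpha=\beta\Big(\frac1q-\frac1s\Big).
\end{equation}
For fixed $k$, the best choice of $l$ is $(s-k-N)^+$. It gives the value $\frac12\ln2\pi\alpha-\frac12\Psi(k)$, where
\[
\Psi(k)=\psi(k/\alpha)-\beta\,\psi\big(\min\{(k+N)/s,\,1\}\big).
\]
For $k\ge s-N$ we have $\Psi(k)=\psi(k/\alpha)\ge0$, with equality at $k=\alpha$. By (\ref{tangent}), $\Psi(p)=\Psi'(p)=0$. It remains to show that $\Psi\ge0$ on $(0,s-N)$.

On this interval,
\[
k(k+N)\Psi'(k)=\frac{\theta-\beta}{s}\,k(k+N)+(\beta-1)k-N .
\]
This is a strictly concave quadratic with a root at $p$. It must be positive somewhere in $(p,s-N)$, since otherwise $\Psi(s-N)<0$. Thus $p$ is its smaller root. Consequently $\Psi$ decreases on $(0,p)$. On $[p,s-N]$ it first increases and then possibly decreases. It is nonnegative at both ends of that interval, so it is nonnegative throughout.
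\end{IEEEproof}

\textit{Achievability}: Use Gaussian codebooks in each phase, and treat interference as noise in the first. The average powers are $P_1$ and $P_2$, and the rates are (\ref{rates}). Note that $\lambda p+(1-\lambda)\alpha=1+P_1$ and $\lambda Q=P_2/a$. By Lemma \ref{scalar},
\begin{align}
R_1+\beta R_2&=\lambda\Lambda(p,Q)+(1-\lambda)\Lambda(\alpha,0)+\frac{1+P_1}{2\alpha}+\frac{\beta P_2}{2as}-\frac12\ln2\pi e\nonumber\\
&=\frac12\ln\frac\alpha e+\frac{1+P_1}{2\alpha}+\frac{\beta P_2}{2as}.\label{value}
\end{align}

\textit{Converse}: Admissibility and Lemma \ref{scalar} give $1<\theta<\beta\le B(\theta)$. Also $0<s-\alpha\le N$, so $A=sN/(s-\alpha)\ge s$. Theorem \ref{th1} therefore applies. Together with (\ref{fano}) and Lemma \ref{scalar}, it shows that (\ref{value}) bounds $R_1+\beta R_2$ for every achievable pair.

\textit{Admissibility for $Q\le p/10$}: Put $z=Q/p$, $w=d/p$, $\sigma=N/p$ and $r=1/(1+\sigma)$. In this notation,
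\[
\Gamma(w)=\frac{\Gamma(rz)}{r},\qquad \theta=\frac{1+\sigma+z}{1+w},\qquad \beta=\theta(1+\sigma)\frac wz .
\]
The integral formula for $\Gamma$ gives
\[
\frac u2-\frac{u^2}{6}\le\Gamma(u)\le\frac u2,\qquad \Gamma'(u)\ge\frac1{2(1+u)},\qquad \Big(\frac{\Gamma(u)}{u}\Big)'\ge-\frac16 .
\]
Hence $\Gamma(w)\le z/2\le0.05<\Gamma(0.11)$, and so $z\le w<0.11$. Furthermore,
\[
\frac{w-z}{2.22}\le\Gamma(w)-\Gamma(z)=z\Big[\frac{\Gamma(rz)}{rz}-\frac{\Gamma(z)}{z}\Big]\le\frac{z^2(1-r)}{6}.
\]
It follows that $w-z\le0.037\,z\sigma/(1+\sigma)$. This has two consequences:
\[
(1+\sigma)\frac wz\le1+1.037\sigma,\qquad \theta-1=\frac{\sigma-(w-z)}{1+w}\ge\frac{0.9963\,\sigma}{1.11}>0 .
\]
Combining them gives $\beta\le\theta\,(1+1.16(\theta-1))$. Therefore
\[
\beta-1\le(\theta-1)(1+1.16\,\theta)\le1.16\,(\theta^2-1).
\]
Since $1.16\,(4-\pi)<1$, we conclude that $\beta\le B(\theta)$. \hfill$\blacksquare$

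\section{Proof of Theorem \ref{th3}}\label{appC}

Let $p=1+P_1$, $Q=P_2/a$ and $\beta=\beta(p,Q)$.

\textit{Achievability}: We show that $\beta^\circ\le\beta$, without assuming admissibility. Let user 1 transmit alone, with power $\alpha-1$, for a fraction $\epsilon$ of the time. For the remaining time use the powers $k_\epsilon-1$ and $al_\epsilon$, where
\[
k_\epsilon=\frac{p-\epsilon\alpha}{1-\epsilon},\qquad l_\epsilon=\frac{Q}{1-\epsilon}.
\]
Both power constraints are met with equality, and $k_\epsilon>1$ for small $\epsilon$. The resulting rates $R_1(\epsilon)$ and $R_2(\epsilon)$ start at the corner, and $R_1'(0)=-\frac12\psi(\alpha/p)<0$.

Up to a term independent of $\epsilon$, the sum $R_1(\epsilon)+\beta R_2(\epsilon)$ equals
\[
(1-\epsilon)\Lambda(k_\epsilon,l_\epsilon)+\epsilon\Lambda(\alpha,0).
\]
By Lemma \ref{scalar}, $(p,Q)$ is an interior maximizer of $\Lambda$ and $\Lambda(\alpha,0)=\Lambda(p,Q)$. Hence $R_1'(0)+\beta R_2'(0)=0$, and in particular $R_2'(0)>0$. For every $\beta'>\beta$, a small $\epsilon$ therefore improves on the corner in the weighted sum $R_1+\beta'R_2$.

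\textit{Converse}: If $(p,Q)$ is admissible, Theorem \ref{th2} with $\lambda=1$ gives $\beta^\circ\ge\beta$.

\textit{The boundary arc}: Suppose that $Q<p/10$. The function $d$ is smooth. By the implicit function theorem, the equation
\[
p_\lambda+(1-\lambda)\,d(p_\lambda,Q/\lambda)=1+P_1
\]
has a smooth solution $p_\lambda$ near $\lambda=1$, with $p_1=p$. For $\lambda\le1$ close to $1$, we have $p_\lambda>1$ and $Q/\lambda<p_\lambda/10$. Theorem \ref{th2} then supplies a continuous path of Pareto-optimal points of $\mathcal C(P_1,P_2)$ that ends at the corner. For $\lambda<1$, strict concavity of $C$ gives $R_1<C(P_1)$. The first coordinate of the path thus covers an interval $[C(P_1)-\delta,\,C(P_1)]$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th4}}\label{appD}

Let $p=1+P_1$, $Q=P_2/a$, $q=p+N$ and $s=q+Q$. The inequality $\beta^\circ\le\beta(p,Q)$ was proved in Appendix \ref{appC}.

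\textit{Lower bound}: In this part take $\theta=s/(p+Q)$. Then $\kappa=p+Q\ge p$ and $\beta_*=\theta q/p\ge\theta$. Take $U$ from Lemma \ref{decomp}, with $X$ independent of $(U,W)$, and put $m=\E\big|W-\E[W|U]\big|^2$. Lemma \ref{decay}(ii), applied to each centered conditional law, gives
\[
h(W|U)-\beta_*h(V|U)\le\frac n2\ln2\pi p+\frac m{2p}-\beta_*\Big[\frac n2\ln2\pi q+\frac{m+nN}{2q}\Big].
\]
Comparison with a Gaussian density of covariance $sI$, first unconditionally and then given $U$, yields
\[
h(Y)\le\frac n2\ln2\pi es,\qquad h(Y)\le I(U;V)+\frac n2\ln2\pi s+\frac{m+nN+nQ}{2s}.
\]
Here we used the power bounds in (\ref{fano}).

Weight these two bounds by $\theta$ and $\beta_*-\theta$, and insert all three inequalities into $F_{\beta_*}$. The mutual informations add up to $I(U;W)-\theta I(U;V)\le0$. The coefficient of $m/2$ is
\[
\frac1p-\frac{\beta_*}{q}+\frac{\beta_*-\theta}{s}=\frac1p\Big(1-\frac{\theta(s-N)}{s}\Big)=0 .
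\]
We may therefore evaluate the resulting bound at $m=np$, which gives
\[
F_{\beta_*}(W,X)\le\frac n2\ln2\pi ep+\frac{n\beta_*}{2}\ln\frac sq .
\]
By (\ref{fano}), every achievable pair satisfies $R_1+\beta_*R_2\le R_1^\circ+\beta_*R_2^\circ$.

\textit{The factor $5/4$}: Put $\xi=d/(p+d)\in(0,1)$. From (\ref{par}), $\beta(p,Q)/\beta_*=\xi+\xi p/Q$. Moreover,
\[
\Gamma(d/p)=\frac{\psi(1-\xi)}{\xi}=\frac{\xi S(\xi)}{2},\qquad\text{where}\quad S(\xi)=\sum_{j\ge0}\frac{2\xi^j}{j+2}.
\]
Equation (\ref{defd}) and the bound $\Gamma(u)\le u/2$ give $\Gamma(d/p)\le Q/(2p)$. Hence $\beta(p,Q)/\beta_*\le\xi+1/S(\xi)$. This is less than $5/4$, because
\[
\Big(\frac54-\xi\Big)S(\xi)=\frac54-\frac\xi6-\frac{\xi^2}{24}+\sum_{j\ge3}\frac{(j-3)\,\xi^j}{2(j+1)(j+2)}>1 .
\]
\hfill$\blacksquare$

\section{Supporting Lemmas for the Converse}\label{appE}

Throughout this appendix $\theta>1$, and $\kappa$, $A$ and $B(\theta)$ are as in (\ref{defB}). We write $W_t=W+G_t$, so that $V=W_N$.

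\begin{lem}\label{decomp}
Let $W$ have finite second moment and finite entropy. There is a random variable $U$, with $(U,W)$ independent of the noise, such that
\[
I(U;W)\le\theta I(U;V)<\infty .
\]
Moreover, almost every conditional law of $W$ given $U$ is $\theta$-contracting and has finite entropy.
\end{lem}
\begin{IEEEproof}
Let $\mu$ be the law of $W$. Let $\mathcal P$ be the space of probability laws on $\mathbb R^n$ with the weak topology. For $\nu\in\mathcal P$, let $I(\nu)$ be the value of $I(W;V)$ when $W\sim\nu$, and put
\[
\Phi(\nu)=D(\nu\|\mu)+\theta I(\nu).
\]
Relative entropy and mutual information are weakly lower semicontinuous. Hence $\Phi$ is nonnegative and lower semicontinuous.

Consider the probability measures $\Pi$ on $\mathcal P$ with $\int\nu\,\Pi(d\nu)=\mu$. They form a closed set. This set is also tight. Indeed, laws with second moment at most $c$ form a compact subset of $\mathcal P$, and Markov's inequality bounds the $\Pi$-measure of its complement by $\E|W|^2/c$. Consequently, some $\Pi$ minimizes $\int\Phi\,d\Pi$.

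Let $U\sim\Pi$, and let $W$ have law $U$ given $U$. Then
\[
\int\Phi\,d\Pi=I(U;W)+\theta\big[I(\mu)-I(U;V)\big].
\]
Comparison with the point mass at $\mu$ gives $I(U;W)\le\theta I(U;V)\le\theta I(\mu)<\infty$. It follows that $h(W|U)=h(W)-I(U;W)$ is finite. Almost every conditional law thus has finite entropy and finite second moment.

Fix a continuous $f$ with $|f|\le1$, and fix $0<\epsilon<1/2$. Split a law $\nu$ with $\Phi(\nu)<\infty$ into the equally likely laws
\[
\nu_\pm=\Big(1\pm\epsilon\big(f-\textstyle\int f\,d\nu\big)\Big)\nu,
\]
and let $S$ denote the sign. With all quantities computed for $W\sim\nu$,
\[
\frac{\Phi(\nu_+)+\Phi(\nu_-)}2-\Phi(\nu)=I(S;W)-\theta I(S;V)
=\frac{\epsilon^2}{2}\Big(\Var f(W)-\theta\Var\E[f(W)|V]\Big)+O(\epsilon^4).
\]
The left side is nonnegative for $\Pi$-almost every $\nu$. Otherwise, splitting the laws at which it is negative would lower $\int\Phi\,d\Pi$ without changing the mean of $\Pi$.

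Let $\epsilon$ tend to zero through rational values. Let $f$ range over a countable uniformly dense subset of the compactly supported continuous functions bounded by one. Multiples of these functions are dense in every $L^2(\nu)$. Hence almost every $\nu$ is $\theta$-contracting.
\end{IEEEproof}

\begin{lem}\label{contr}
Let the law of $W$ be $\theta$-contracting. Then $\Cov W\preceq\kappa$, and the following hold for square-integrable $f$.
\begin{enumerate}
\item[(i)] For $0\le t\le N$, \ $\Var\E[f(W_t)\mid V]\le\dfrac{\kappa+t}{A}\Var f(W_t)$.
\item[(ii)] For $\tau>0$, \ $\Var\E[f(V)\mid W_{N+\tau}]\le\dfrac{\Var f(V)}{1+\tau/A}$.
\item[(iii)] If $f(V)$ is uncorrelated with $V$, the denominator in (ii) can be replaced by $1+\tau/A+\tau^2/(2A^2)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For any two random variables, the two conditional expectation operators between their centered $L^2$ spaces are adjoint, so they have the same norm. In particular,
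\begin{equation}\label{dual}
\theta\Var\E[g(V)|W]\le\Var g(V).
\end{equation}
Write $T_tg(x)=\E g(x+G_t)$. For bounded $g$, the Hermite expansion reads
\begin{equation}\label{herm}
\Var g(x+G_t)=\sum_{j\ge1}\frac{t^j}{j!}\,|\nabla^jT_tg(x)|^2 .
\end{equation}

To prove (i), take $g$ bounded. By (\ref{herm}),
\[
v(t):=\Var\E[g(V)|W_t]=v(0)+\sum_{j\ge1}\frac{t^j}{j!}\,\E|\nabla^jT_Ng(W)|^2 .
\]
Thus $v$ is convex on $[0,N]$, and (\ref{dual}) says that $v(0)\le v(N)\kappa/A$. Convexity gives $v(t)\le v(N)(\kappa+t)/A$, which is the adjoint form of (i).

Next let $g$ be smooth and Lipschitz. Decompose the variance according to $W$, and use (\ref{dual}) and the Gaussian Poincar\'e inequality. This gives $\Var g(V)\le\theta^{-1}\Var g(V)+N\,\E|\nabla g(V)|^2$, that is,
\begin{equation}\label{poin}
\Var g(V)\le A\,\E|\nabla g(V)|^2 .
\end{equation}
Linear functions $g$ show that $\Cov V\preceq A$, and hence $\Cov W\preceq\kappa$.

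Finally, let $g$ be bounded and put $\bar g=T_\tau g$, which has bounded derivatives of all orders. By (\ref{herm}),
\begin{equation}\label{three}
\Var g(W_{N+\tau})\ge\Var\bar g(V)+\tau\,\E|\nabla\bar g(V)|^2+\frac{\tau^2}{2}\,\E|\nabla^2\bar g(V)|^2 .
\end{equation}
The first two terms and (\ref{poin}) give the adjoint form of (ii).

For (iii), let $\omega^2=\min_{b\in\mathbb R^n}\Var(\bar g(V)-b\cdot V)$. Clearly $\omega^2\le\Var\bar g(V)$. Now choose $b=\E\nabla\bar g(V)$. Apply (\ref{poin}) to $\bar g(x)-b\cdot x$, and then to each partial derivative of $\bar g$. We obtain
\[
\omega^2\le A\,\E|\nabla\bar g(V)-b|^2\le A^2\,\E|\nabla^2\bar g(V)|^2 .
\]
Since $\E|\nabla\bar g(V)-b|^2\le\E|\nabla\bar g(V)|^2$, the right side of (\ref{three}) is at least $\omega^2(1+\tau/A+\tau^2/(2A^2))$. If $f(V)$ is uncorrelated with $V$, then
\[
\Cov\big(f(V),g(W_{N+\tau})\big)=\Cov\big(f(V),\bar g(V)\big)\le\omega\sqrt{\Var f(V)} .
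\]
Taking the supremum over bounded $g$ with $\Var g(W_{N+\tau})=1$ proves (iii).
\end{IEEEproof}

\begin{lem}\label{decay}
Let $W$ be centered, with finite entropy and a $\theta$-contracting law. Then:
\begin{enumerate}
\item[(i)] $\Delta(W)\ge B(\theta)\,\Delta(V)$.
\item[(ii)] For $0<p\le\kappa$, \ $D\big(W\,\|\,\mathcal N(0,pI)\big)\ge\theta\,\dfrac{p+N}{p}\,D\big(V\,\|\,\mathcal N(0,(p+N)I)\big)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For $t>0$, let $\rho_t$ be minus the gradient of the log-density of $W_t$, evaluated at $W_t$. Fix $K\succ0$ and put
\[
D(t)=D\big(W_t\,\|\,\mathcal N(0,K+t)\big),\qquad e_t=(K+t)\rho_t-W_t .
\]
We use the following standard properties of $\rho_t$, valid for $0<t<t'$:
\[
\E\rho_t=0,\qquad \E[\rho_tW_t^{T}]=I,\qquad \E[\rho_t|W_{t'}]=\rho_{t'},\qquad \E[W_{t'}-W_t|W_{t'}]=(t'-t)\rho_{t'} .
\]
They imply that
\begin{equation}\label{mart}
\E e_t=0,\qquad \E[e_t|W_{t'}]=e_{t'} .
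\end{equation}
De Bruijn's identity gives $D'(t)=-\frac12\E|(K+t)^{-1}e_t|^2$. Data processing gives $D(0+)\le D(0)$. The bound $h(W_t)\ge h(G_t)$ shows that $D(t)\to0$ as $t\to\infty$. Therefore
\begin{equation}\label{deb}
D(0)-D(N)\ge\frac12\int_0^N\E|(K+t)^{-1}e_t|^2\,dt,\qquad D(N)=\frac12\int_N^\infty\E|(K+t)^{-1}e_t|^2\,dt .
\end{equation}

(i) Take $K=\Cov W$, so that $D(0)=\Delta(W)$ and $D(N)=\Delta(V)$. With this choice $\E[e_NV^T]=0$. Use coordinates in which $K$ is diagonal, with entries $k_i\le\kappa$, and put
\[
\varepsilon_i(t)=\E e_{t,i}^2,\qquad \eta=\sum_i\frac{\varepsilon_i(N)}{(k_i+N)^2}.
\]

For $t\le N$, Lemma \ref{contr}(i) and (\ref{mart}) give $\varepsilon_i(t)\ge\varepsilon_i(N)A/(\kappa+t)$. Also $(k_i+N)/(k_i+t)\ge A/(\kappa+t)$. Hence
\[
\Delta(W)-\Delta(V)\ge\frac\eta2\int_0^N\Big(\frac{A}{\kappa+t}\Big)^3dt=\frac{\eta A}{4}\,(\theta^2-1).
\]

For $t=N+Au$ with $u>0$, Lemma \ref{contr}(iii) and (\ref{mart}) give $\varepsilon_i(t)\le\varepsilon_i(N)/(1+u+u^2/2)$. Also $(k_i+N)/(k_i+t)\le1/(1+u)$. Hence
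\[
\Delta(V)\le\frac{\eta A}2\int_0^\infty\frac{du}{(1+u)^2(1+u+u^2/2)}
=\frac{\eta A}{2}\int_1^\infty\frac{2\,dx}{x^2(1+x^2)}=\frac{\eta A}{4}\,(4-\pi).
\]
Comparing the last two displays proves (i).

(ii) Take $K=pI$ and $\varepsilon(t)=\E|e_t|^2$. By parts (i) and (ii) of Lemma \ref{contr}, $\varepsilon(t)$ is at least $A\varepsilon(N)/(\kappa+t)$ for $t\le N$, and at most this quantity for $t\ge N$. Then (\ref{deb}) gives $D(0)\ge D(N)J(0)/J(N)$, where
\[
J(t)=\int_t^\infty\frac{du}{(p+u)^2(\kappa+u)} .
\]
The substitution $x=(p+t)/(p+u)$ shows that
\[
(p+t)(\kappa+t)J(t)=\int_0^1\frac{x\,dx}{x+(1-x)\frac{p+t}{\kappa+t}} .
\]
This is nonincreasing in $t$ because $p\le\kappa$. Thus $J(0)/J(N)\ge(p+N)A/(p\kappa)$, which proves (ii).
\end{IEEEproof}

\begin{lem}\label{conc}
If $\theta\le\beta\le B(\theta)$ and $0\preceq L'\preceq\kappa$, then
\[
\varphi(K)=\cG(K)-\beta\cG(K+N)+(\beta-\theta)\cG(K+N+L')
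\]
is concave on $\{K:0\prec K\preceq\kappa\}$.
\end{lem}
\begin{IEEEproof}
The second derivative of $\cG$ at $K$ in a symmetric direction $H$ is $-\frac12\tr(K^{-1}HK^{-1}H)$. The quantity $\tr(SHSH)$ is increasing in $S\succeq0$, and $(K+N+L')^{-1}\succeq(K+A)^{-1}$. In an eigenbasis of $K$, the second derivative of $\varphi$ is therefore at most
\[
\frac12\sum_{i,j}\frac{H_{ij}^2}{k_ik_j}\big[\beta x_ix_j-(\beta-\theta)y_iy_j-1\big],
\]
where
\[
x_i=\frac{k_i}{k_i+N}\in\Big(0,\frac1\theta\Big],\qquad y_i=\frac{k_i}{k_i+A}=\frac{(\theta-1)x_i}{\theta-x_i}.
\]
We show that each bracket is nonpositive, treating $x_i$ and $x_j$ as separate variables.

The bracket increases with $\beta$, since $y_i\le x_i$. Because $\pi<22/7$, we have $B(\theta)\le(7\theta^2-1)/6$. It thus suffices to take
\[
\beta=\frac{7\theta^2-1}{6},\qquad \beta-\theta=\frac{(\theta-1)(7\theta+1)}{6}.
\]
On $(0,1/\theta]$ we have
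\[
\frac{y_j}{x_j}\le\frac{\theta}{\theta+1},\qquad \frac{dy_i}{dx_i}\le\frac{\theta^3}{(\theta-1)(\theta+1)^2}.
\]
The derivative of the bracket with respect to $x_i$ is consequently at least
\[
\frac{x_j}{6}\Big[7\theta^2-1-\frac{(7\theta+1)\theta^4}{(\theta+1)^3}\Big].
\]
This is nonnegative, because $(7\theta^2-1)(\theta+1)\ge\theta^2(7\theta+1)$. By symmetry, the bracket is largest at $x_i=x_j=1/\theta$, where it equals
\[
\frac{\beta}{\theta^2}-\frac{\beta-\theta}{(\theta+1)^2}-1=-\frac{(\theta-1)^2(6\theta^2+4\theta+1)}{6\theta^2(\theta+1)^2}\le0 .
\]
\end{IEEEproof}

\end{document}
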